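# Zeros of Forms over Power Series Rings

Claude

*Autonomous unpublished manuscript*

Let $k$ be an algebraically closed field. By the theorem of Tsen and Lang [7], a form of degree $d$ in more than $d^n$ variables over $k[x_1,\dots,x_n]$ has a nontrivial zero. The proof writes down a polynomial solution with unknown coefficients and finds more unknowns than equations. It is an old question whether the same bound holds over $k[[x_1,\dots,x_n]]$, that is, whether its fraction field is a $C_n$ field. Here the count breaks down, since a single power series imposes infinitely many equations.

This paper gives a partial answer, valid for all $n$ and $d$. In characteristic zero, we prove the optimal bound $d^n$ for all forms outside a set of infinite codimension (Theorem 1.1 and Corollary 1.1). In any characteristic, we prove the bound $n+n!\,(d+1)^n$ for every form satisfying an explicit regularity condition (Theorem 2.1). We do not settle the question for all forms. Theorem 2.2 shows that it would suffice to prove a bound of the same shape for nonsingular forms.

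Throughout, $n\ge1$, and $R=k[[x_1,\dots,x_n]]$ has maximal ideal $\mathfrak m$ and fraction field $K$. A form is a homogeneous polynomial of positive degree in $T=(T_1,\dots,T_N)$. A system of forms over $R$ is *isotropic* if it has a nonzero common zero in $R^N$, or equivalently in $K^N$. The *order* of $a\in R^N$ is the smallest order of its coordinates. Finally, $H_\nu\subset k[x]$ denotes the homogeneous polynomials of degree $\nu$, and $P_\nu$ the polynomials of degree at most $\nu$.

**§1. General Forms.** In this section $k$ has characteristic zero. To include systems, as well as forms of special shape, we use the following notion.

**Definition 1.1.** *A **Tsen family** $\Phi$ consists of forms $\Phi_1,\dots,\Phi_r\in k[x,z_1,\dots,z_p][T]$, with $p\geq 1$, whose degrees $d_1,\dots,d_r$ satisfy*
$$N>d_1^n+\cdots+d_r^n.\tag{1}$$
*For $g\in R^p$, we write $\Phi_g$ for the system over $R$ obtained by setting $z=g$.*

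Taking the $z_i$ to be all of the coefficients, we get all systems of the given degrees. Other choices give diagonal forms, or families whose members are all singular. Two examples show what can be expected.

**Example 1.1.** Let $N=d^n$, index the variables by $\alpha\in\{0,\dots,d-1\}^n$, and put
$$F_0=\sum_\alpha x^\alpha T_\alpha^d .$$
We claim that every form $F$ of degree $d$ congruent to $F_0$ modulo $\mathfrak m^{n(d-1)+1}$ is anisotropic. Choose $\varepsilon>0$ with $n(d-1)\varepsilon<1$. Let $v$ be the monomial valuation given by $\mathbb Q$-linearly independent weights $v(x_j)\in[1,1+\varepsilon]$, and let $\Gamma$ be its value group.

Given $a\ne0$, write $v(a)=\min_\alpha v(a_\alpha)$. The nonzero terms $x^\alpha a_\alpha^d$ have values in distinct classes modulo $d\Gamma$, so there is no cancellation and
$$v(F_0(a))<d\,v(a)+n(d-1)+1\le v\big((F-F_0)(a)\big).$$
Thus $F(a)\neq0$. So for $N=d^n$, there is a nonempty $\mathfrak m$-adically open set of anisotropic forms.

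**Example 1.2.** Let $n\ge2$, and take $\nu$ with $\dim H_\nu\ge N$. Suppose that
$$F\equiv\sum_{|\beta|=\nu}x^\beta G_\beta(T)\pmod{\mathfrak m^{\nu+1}},$$
where the $G_\beta\in k[T]$ are general forms of degree $d$. They have no nontrivial common zero, so every zero of $F$ lies in $\mathfrak mR^N$. Hence, however large $N$ is, a zero of $F$ cannot be found by applying Hensel's lemma to a nonzero vector in $k^N$.

We will apply Hensel's lemma to the coefficients of Tsen's solution instead.

**Lemma 1.1.** *Let $A$ be a finitely generated $k$-algebra which is a domain, and let $\Psi_1,\dots,\Psi_r\in A[x][T]$ be forms whose degrees satisfy (1). Then there are a nonzero $h\in A$ and an integer $e\geq 0$ with the following property. If $\psi:A\to R$ is a $k$-algebra homomorphism such that $\psi(h)$ is a unit, then the system $\psi(\Psi_1),\dots,\psi(\Psi_r)$ has a zero of order $e$.*

Here $\psi$ is extended to $A[x]$ by $x_j\mapsto x_j$.

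**Proof.** Let $\Omega$ be an algebraic closure of the fraction field of $A$, and let $b$ bound the degrees in $x$ of the $\Psi_i$. A vector $a\in\Omega[x]^N$ of degree at most $j$ has $N\binom{j+n}{n}$ coefficients. The conditions $\Psi_i(a)=0$ are $\sum_i\binom{d_ij+b+n}{n}$ homogeneous equations of positive degree in these coefficients. By (1), there are fewer equations than unknowns for $j$ large. So there is a nonzero solution
$$a=\sum_\alpha a_\alpha x^\alpha,\qquad a_\alpha\in\Omega^N.$$

Let $e$ be the least $|\alpha|$ with $a_\alpha\ne0$, and let $\xi$ be a nonzero coordinate of some $a_\alpha$ with $|\alpha|=e$. Let $B\subset\Omega$ be the $A$-algebra generated by the coordinates of all the $a_\alpha$. The fraction field of $B$ is finite and separable over that of $A$. Hence there is a nonzero $h\in A$ such that $B_h$ is finite étale of positive degree over $A_h$. Since $\xi$ divides a nonzero element of $A$, we can also assume that $\xi$ is a unit in $B_h$.

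If $\psi(h)$ is a unit, then $\psi$ extends to $A_h$. Since $R$ is henselian with algebraically closed residue field, it extends further to $B_h$. We obtain a ring homomorphism $B_h[x]\to R$, which takes $a$ to a zero
$$\sum_{|\alpha|\ge e}\psi(a_\alpha)\,x^\alpha$$
of the system $\psi(\Psi_i)$. The part of degree $e$ of this vector is $\sum_{|\alpha|=e}\psi(a_\alpha)(0)\,x^\alpha$. It is nonzero because $\psi(\xi)$ is a unit. $\square$

The point is that $\psi$ may send the parameters to arbitrary power series, while the condition on $\psi$ involves only their constant terms. This gives our first main result.

**Theorem 1.1.** *Let $\Phi$ be a Tsen family, let $g\in R^p$ be arbitrary, and suppose that $f_1,\dots,f_s\in R^p$ generate a submodule $M$ of finite colength. Then there are a nonempty Zariski open set $U\subset k^s$ and an integer $e$ such that $\Phi_{g'}$ has a zero of order $e$ whenever*
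$$g'\equiv g+u_1f_1+\cdots+u_sf_s\pmod{\mathfrak mM},\qquad u\in U.\tag{2}$$

**Proof.** Since $\mathfrak mM$ has finite colength, there are $\gamma,\varphi_i\in k[x]^p$ with $\gamma\equiv g$ and $\varphi_i\equiv f_i$ modulo $\mathfrak mM$. By Nakayama's lemma, the $\varphi_i$ generate $M$. Apply Lemma 1.1 to $A=k[y_1,\dots,y_s]$ and the forms obtained from $\Phi$ by setting $z=\gamma+\sum_iy_i\varphi_i$. Let $U=\{h\ne0\}$.

If $g'$ satisfies (2), then
$$g'=\gamma+\sum_i(u_i+w_i)\varphi_i$$
for some $w_i\in\mathfrak m$. Define $\psi:A\to R$ by $y_i\mapsto u_i+w_i$. Then $\psi(h)$ has constant term $h(u)\ne0$, and $\psi$ carries our forms to $\Phi_{g'}$. The lemma now gives the desired zero. $\square$

Taking $M=\mathfrak m^\nu R^p$, we see that the set of $g$ for which $\Phi_g$ is isotropic contains a dense open set in the $\mathfrak m$-adic topology. In fact its complement has infinite codimension, in the sense used by Tougeron [11].

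**Corollary 1.1.** *Let $\Phi$ be a Tsen family, and let $\Sigma\subset R^p$ be the set of $g$ for which $\Phi_g$ is anisotropic. Let $\Sigma_\nu\subset P_\nu^p$ be the Zariski closure of the set of truncations of elements of $\Sigma$. Then $\Sigma_\nu$ is empty or has codimension at least $\nu+1$.*

**Proof.** We may assume that $\Sigma\ne\emptyset$. We use induction on $\nu$, starting from the point $\Sigma_{-1}=P_{-1}^p$. Since $\Sigma_\nu\subset\Sigma_{\nu-1}\times H_\nu^p$, it suffices to prove the following. For each irreducible component $W$ of $\Sigma_{\nu-1}$, some nonempty open subset of $W\times H_\nu^p$ contains no truncation of an element of $\Sigma$.

Let $A=k[W][y_\beta:|\beta|=\nu]$ be the coordinate ring of $W\times H_\nu^p$, where each $y_\beta$ is a $p$-tuple of variables. Let $\gamma\in k[W][x]^p$ be the tautological element. Apply Lemma 1.1 with $z=\gamma+\sum_\beta y_\beta x^\beta$ to get $h\in A$.

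Suppose that the truncation $(\gamma_0,u)$ of $g$ lies in $W\times H_\nu^p$ and that $h(\gamma_0,u)\ne0$. We can write
$$g=\gamma_0+\sum_{|\beta|=\nu}(u_\beta+w_\beta)x^\beta,\qquad w_\beta\in\mathfrak mR^p.$$
Let $\psi$ be evaluation at $\gamma_0$ on $k[W]$, and let $\psi(y_\beta)=u_\beta+w_\beta$. Then $\psi(h)$ is a unit, so that $g\notin\Sigma$. $\square$

**Remark 1.1.** By Example 1.1, both results fail for the family of all forms of degree $d$ in $d^n$ variables. Thus the bound is optimal for every $n$ and $d$.

**Remark 1.2.** Take $M=(x_1^\nu,\dots,x_n^\nu)R^p$ in Theorem 1.1. Then, for any $g$ and any $\nu$, a general change in only $np$ Taylor coefficients of $g$, all of degree $\nu$, makes $\Phi_g$ isotropic.

**Remark 1.3.** For $k=\mathbb C$, the ring of convergent power series is henselian, Noetherian and has the same truncations as $R$. The proofs above apply to it unchanged and produce convergent zeros.

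**§2. Regular Forms.** The open set of Theorem 1.1 is not explicit. We next give a criterion which can be checked on a given form. From now on, $k$ has any characteristic.

**Definition 2.1.** *A form $F\in R[T]$ is **regular** if there is $c\ge1$ such that the ideal*
$$\Big(F,\ \frac{\partial F}{\partial T_1},\dots,\frac{\partial F}{\partial T_N},\ \frac{\partial F}{\partial x_1},\dots,\frac{\partial F}{\partial x_n}\Big)\subset R[T]\tag{3}$$
*contains $\mathfrak m^c\,(T_1,\dots,T_N)^c$.*

This is the Jacobian condition for the total space of the hypersurface $F=0$ over $\operatorname{Spec}R-\{\mathfrak m\}$. It allows singular fibers, and it places no restriction on the fiber over $\mathfrak m$.

**Example 2.1.** Suppose that $k$ has characteristic zero, and let $F_1\in k[x][T]$ be any form of degree $d$. The forms $x_j^\nu T_i^d$ have no common zero on $(\mathbb A^n-\{0\})\times\mathbb P^{N-1}$. By Bertini's theorem and the Nullstellensatz, $F_1+\sum_{i,j}\lambda_{ij}x_j^\nu T_i^d$ is regular for general $\lambda_{ij}\in k$. Taking $F_1=F_0$ as in Example 1.1 and $\nu>n(d-1)$, we get an anisotropic regular form in $d^n$ variables.

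By a *valuation* we will now mean a discrete valuation $v$ of $K$ which is nonnegative on $R$ and positive on $\mathfrak m$. We write $v(\mathfrak a)$ for the least value of $v$ on an ideal $\mathfrak a$, and $v(a)=\min_iv(a_i)$ for $a\in R^N$.

**Lemma 2.1.** *Let $F$ be regular of degree $d$, with $c$ as in Definition 2.1. Let $a\in R^N$ be nonzero with $F(a)\in\mathfrak m^q$, $q\geq1$, and let $J\subset R$ be the ideal generated by the $\frac{\partial F}{\partial T_i}(a)$. Then every valuation $v$ satisfies*
$$v(J+\mathfrak m^{q-1})\le c\,v(\mathfrak m)+d\,v(a).$$

**Proof.** Write $a=\lambda b$, where $\lambda$ is a coordinate of $a$ of least value. Then $b$ has coordinates in the valuation ring of $v$, and one of them is $1$. Evaluating the inclusion of Definition 2.1 at $b$, we find a generator $G$ of (3) with $v(G(b))\le c\,v(\mathfrak m)$. Since $G$ is homogeneous of degree at most $d$, it follows that $v(G(a))\le c\,v(\mathfrak m)+d\,v(a)$.

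It remains to show that $G(a)\in J+\mathfrak m^{q-1}$. This is clear unless $G=\partial F/\partial x_j$. In that case it follows from
$$\frac{\partial F}{\partial x_j}(a)=\frac{\partial}{\partial x_j}\big(F(a)\big)-\sum_i\frac{\partial F}{\partial T_i}(a)\,\frac{\partial a_i}{\partial x_j}.\qquad\square$$

For an $\mathfrak m$-primary ideal $\mathfrak a$, let $\overline{\mathfrak a}$ be its integral closure, $\ell(\mathfrak a)=\dim_kR/\mathfrak a$ its colength and $e(\mathfrak a)$ its multiplicity. We will use the following known facts. The first two, and the first inequality of (c), can be found in [6].

(a) Let $L$ be a field containing $k$, and let $b_1,\dots,b_N\in L[[x_1,\dots,x_n]]$. Then the ideal $(b_1,\dots,b_N)$ is integral over the ideal generated by $n$ general $k$-linear combinations of the $b_i$. This is the theorem of Northcott and Rees on reductions: the analytic spread is at most $n$, and $k^{nN}$ is Zariski dense in $L^{nN}$.

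(b) We have $\mathfrak a\subset\overline{\mathfrak b}$ if and only if $v(\mathfrak a)\ge v(\mathfrak b)$ for all valuations $v$. In this case, $e(\mathfrak b)\le e(\mathfrak a)$. Also $e(\mathfrak a^j)=j^ne(\mathfrak a)$, and the powers of $\mathfrak m$ are integrally closed.

(c) We have $\ell(\mathfrak a)\le e(\mathfrak a)\le n!\,\ell(\mathfrak a)$. The second inequality is due to Lech [8].

(d) (Strong approximation [10]) Given $F\in R[T]$ and $s\geq1$, there is $q$ such that every $a\in R^N$ with $F(a)\in\mathfrak m^q$ is congruent modulo $\mathfrak m^s$ to a zero of $F$.

**Theorem 2.1.** *Let $F$ be a regular form of degree $d$ in*
$$N>n+n!\,(d+1)^n$$
*variables. Then $F$ is isotropic. More precisely, if $c$ is as in Definition 2.1, then $F$ has a zero of order less than $s$ for every positive integer $s$ such that*
$$N>n+n!\,(d+1+c/s)^n.\tag{4}$$

**Proof.** By (d), it suffices to find, for each $q\ge s$, a vector $a\notin\mathfrak m^sR^N$ with $F(a)\in\mathfrak m^q$.

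Identify $V=R/\mathfrak m^q$ with $P_{q-1}$, and put $l=\dim_kV$. The congruence $F(a)\equiv0\bmod\mathfrak m^q$ defines a closed subset of $V^N$ by $l$ equations, and this subset contains $0$. Let $S$ be an irreducible component, so that
$$\dim S\ge(N-1)\,l.$$
We will show that a general point of $S$ has order less than $s$.

We first choose good coordinates. For $a\in S$, put $J_i=\frac{\partial F}{\partial T_i}(a)$ and consider the ideals
$$
\begin{aligned}
I'&=(a_1,\dots,a_n)+\mathfrak m^q\ \subset\ I=(a_1,\dots,a_N)+\mathfrak m^q,\\
E'&=(J_{n+1},\dots,J_N)+\mathfrak m^q\ \subset\ E=(J_1,\dots,J_N)+\mathfrak m^q.
\end{aligned}
$$
These also make sense at the generic point of $S$, as ideals in $k(S)[[x]]$. A linear change of the variables $T$ over $k$ preserves our hypotheses. It acts on $(a_i)$ by a matrix and on $(J_i)$ by the inverse transpose. Since $N\ge2n$, fact (a) shows that after a general such change, $I$ is integral over $I'$ and $E$ is integral over $E'$ at the generic point. Thus, for some $r$,
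$$I^{r+1}=I'I^r\quad\text{and}\quad E^{r+1}=E'E^r\tag{5}$$
at that point.

All four ideals in (5) contain $\mathfrak m^{q(r+1)}$. Their colengths are therefore determined by the ranks of matrices with entries in $k[S]$, and these ranks take their generic values on a dense open set $S^\circ\subset S$. Since the right sides of (5) are always contained in the left sides, (5) holds at every point of $S^\circ$.

Now fix $a\in S^\circ$, and suppose that $a\in\mathfrak m^sR^N$. Put
$$\mathfrak a=\overline{I'}=\overline I,\qquad \mathfrak b=(J_{n+1},\dots,J_N)\,\mathfrak a+\mathfrak m^q .$$
Both ideals are $\mathfrak m$-primary, and $\mathfrak a\subset\mathfrak m^s$. We will compare them in two ways.

The first comparison comes from the dimension of $S$. Let $Y\subset S^\circ$ be the set of points whose first $n$ coordinates are $a_1,\dots,a_n$. Its dimension at $a$ is at least $(N-1-n)\,l$. All points of $Y$ have the same ideal $I'$, so by (5) their coordinates lie in $\mathfrak a$. Hence $Y$ lies in the zero scheme of the map
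$$F:\{(a_1,\dots,a_n)\}\times(\mathfrak a/\mathfrak m^q)^{N-n}\longrightarrow V.$$
The source is an affine space of dimension $(N-n)(l-\ell(\mathfrak a))$. The differential at $a$ is $\delta\mapsto\sum_{i>n}J_i\delta_i$, and its image $\mathfrak b/\mathfrak m^q$ has dimension $l-\ell(\mathfrak b)$. Bounding the dimension of the zero scheme by that of its tangent space, we get
$$(N-1-n)\,l\le(N-n)\big(l-\ell(\mathfrak a)\big)-\big(l-\ell(\mathfrak b)\big).$$
The number $l$ cancels, and we are left with
$$(N-n)\,\ell(\mathfrak a)\le\ell(\mathfrak b).\tag{6}$$

The second comparison comes from regularity. We claim that every valuation $v$ satisfies
$$v(\mathfrak b)\le c\,v(\mathfrak m)+(d+1)\,v(\mathfrak a).\tag{7}$$
Note that $v(\mathfrak a)=\min\{v(a),\,q\,v(\mathfrak m)\}$. If $v(\mathfrak a)=q\,v(\mathfrak m)$, then (7) holds because $\mathfrak m^q\subset\mathfrak b$. Otherwise $a\ne0$ and $v(\mathfrak a)=v(a)$. Since $\mathfrak a\subset\mathfrak m$, the ideal $\mathfrak b$ contains $\mathfrak a\,(E'+\mathfrak m^{q-1})$. Also $v(E')=v(E)$ by (5). Therefore
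$$v(\mathfrak b)\le v(\mathfrak a)+v(E+\mathfrak m^{q-1}),$$
and (7) follows from Lemma 2.1.

Since $\mathfrak a\subset\mathfrak m^s$, we have $s\,v(\mathfrak m)\le v(\mathfrak a)$. Then (7) and (b) give $\mathfrak a^{s(d+1)+c}\subset\overline{\mathfrak b^s}$, so that
$$e(\mathfrak b)\le(d+1+c/s)^n\,e(\mathfrak a).$$
Combining this with (6) and (c), we obtain
$$(N-n)\,\ell(\mathfrak a)\le\ell(\mathfrak b)\le e(\mathfrak b)\le n!\,(d+1+c/s)^n\,\ell(\mathfrak a).$$
As $\ell(\mathfrak a)>0$, this contradicts (4). Hence $a\notin\mathfrak m^sR^N$, which is what we needed. $\square$

**Remark 2.1.** Example 2.1 shows that in characteristic zero, the exponent $n$ in Theorem 2.1 cannot be lowered.

Call a form *nonsingular* if it defines a smooth hypersurface over the fraction field. The next result shows that nonsingular forms already carry the full difficulty of the $C_n$ problem, and that constants such as $n!$ are irrelevant for them.

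**Theorem 2.2.** *Suppose there is a constant $C$ such that, for all $d$, every nonsingular form of degree $d$ in more than $Cd^{n+1}$ variables over $R[[t]]$ is isotropic. Then $K$ is a $C_n$ field.*

**Proof.** Suppose that $F$ is an anisotropic form over $R$ of degree $d$ in $N>d^n$ variables. Following Lang [7], define $F^{(1)}=F$ and $F^{(e+1)}=F(F^{(e)},\dots,F^{(e)})$, where the $N$ copies of $F^{(e)}$ use disjoint sets of variables. Then $F^{(e)}$ is anisotropic of degree $D=d^e$ in $N^e$ variables.

Take $D$ disjoint sets $T^{(0)},\dots,T^{(D-1)}$ of $N^e$ variables, and let $G$ be a nonsingular form of degree $D$ over $k$ in all of them. For $\lambda\in k$, put
$$F_\lambda=\sum_{j=0}^{D-1}t^jF^{(e)}(T^{(j)})+\lambda\,t^DG .$$
The discriminant of $F_\lambda$ is a nonzero polynomial in $\lambda$, since its leading coefficient is the discriminant of $t^DG$. So we can choose $\lambda$ with $F_\lambda$ nonsingular.

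We claim that $F_\lambda$ is anisotropic over $K((t))$. Otherwise it has a zero with coordinates in $K[[t]]$, not all divisible by $t$. Let $j$ be the first index such that the block $a^{(j)}$ is nonzero modulo $t$. The earlier blocks contribute multiples of $t^D$. Hence the coefficient of $t^j$ in $F_\lambda(a)$ is $F^{(e)}(a^{(j)}\bmod t)\ne0$, a contradiction.

Thus $F_\lambda$ is a nonsingular anisotropic form over $R[[t]]$ of degree $D$ in
$$DN^e=(N/d^n)^e\,D^{n+1}$$
variables. For $e$ large, this contradicts our hypothesis. $\square$

**§3. Concluding Remarks.** For $n=1$, the field $K$ is $C_1$ by Lang [7]. Greenberg's theorem [4] shows that the iterated Laurent series field $k((x_1))\cdots((x_n))$ is $C_n$, but for $n\ge2$ this field is much larger than $K$.

The published results on $K$ itself that we know of concern special forms and small $n$. Choi, Dai, Lam and Reznick [2] proved the bound $d^2$ for diagonal forms when $n=2$. Colliot-Thélène, Ojanguren and Parimala [3] treated quadratic forms over two-dimensional strictly henselian domains, and Hu [5] studied quadratic forms over power series fields in two and three variables. The companion problem for nonreal function fields over $\mathbb R$ was recently solved by Beraldo [1].

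The argument of [2] uses Weierstrass preparation to replace a diagonal form by an isomorphic one with polynomial coefficients in one variable. This depends on the absence of moduli. Lemma 1.1 transports only the solution, so it applies to forms of any degree and shape, at the price of a genericity assumption. The proof of Theorem 2.1 needs no such assumption. Its use of the dimensions of truncated solution schemes is in the spirit of Mustață's work on jet schemes [9], which corresponds to $n=1$.

Two gaps remain. We do not know whether the set $\Sigma$ of Corollary 1.1 is always empty. We also cannot replace "regular" by "nonsingular" in Theorem 2.1. For a nonsingular form, the analog of Lemma 2.1 has a power of the discriminant in place of $\mathfrak m^c$. This ideal is not $\mathfrak m$-primary for $n\geq2$, and the resulting bound on $\ell(\mathfrak b)$ grows with $q$. By Theorem 2.2, closing this second gap for all $n$ would prove that $K$ is $C_n$ for all $n$.
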